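\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{smpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pat}{\mathbf{pat}}
\newcommand{\R}{\mathtt{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\il}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Cancellation-free antipodes for pattern Hopf algebras]{Cancellation-free antipodes for pattern Hopf algebras, and their limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{species with restrictions, pattern Hopf algebras, antipode, cancellation-free, heaps of pieces, marked permutations}
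\subjclass[2020]{16T30, 05A05, 68Q17}

\begin{abstract}
Penaguiao and Vargas found cancellation-free antipode formulas for two pattern Hopf algebras, those of permutations and of packed words.
We give one formula, in terms of interlacing heaps, that contains both and that also covers graphs, posets, set partitions, labelled Dyck paths and permutations of any dimension.
We determine exactly which species with restrictions satisfy this formula together with all their colourings.
For species that are ordered, or commutative, or determined by their restrictions to pairs, the characterization needs no colours.

We also show that, unless the polynomial hierarchy collapses, some pattern Hopf algebras have no cancellation-free antipode formula with efficiently verifiable terms.
This happens for marked permutations, a case left open by Penaguiao and Vargas, and also for ordered graphs and for hypergraphs.
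\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Takeuchi's formula \cite{Tak71} writes the antipode of a connected filtered Hopf algebra as an alternating sum.
Most terms of this sum usually cancel, and the antipode problem asks for a description of those that remain.
Humpert and Martin \cite{HM12} solved it for the incidence Hopf algebra of graphs, where acyclic orientations remain.
Benedetti and Sagan \cite{BS17} treated many other cases with sign-reversing involutions, and Aguiar and Ardila \cite{AA17} did so with generalized permutahedra.

This paper concerns the \textbf{pattern Hopf algebras}, introduced by Vargas \cite{Var14} for permutations and by Penaguiao \cite{Pen22} in general.
Such an algebra $\A(\R)$ is attached to any family $\R$ of objects that can be restricted and multiplied.
Its basis consists of the functions $\pat_x$ that count the occurrences of a pattern $x$.

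The closest earlier work is that of Penaguiao and Vargas \cite{PV22}.
For permutations and for packed words, they proved that the coefficients of the antipode count \emph{interlacing quasi-shuffle signatures}, up to a global sign.
For ordered species they gave a formula that still has cancellations, and they noted that no cancellation-free formula had been found for marked permutations.

There is also related work on Hopf monoids.
Benedetti and Bergeron \cite{BB19} treated linearized Hopf monoids that are ordered, or commutative and cocommutative.
In the second case the coefficients are governed by hypergraphs, see also \cite{BBM17} and the recent \cite[Proposition 7.2.29]{Foi26}.
After duality, these results describe the top degree part of the antipode of $\A(\R)$, in which occurrences of patterns do not overlap.

It is natural to ask whether every pattern Hopf algebra has a cancellation-free antipode formula.
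We extend the formula of \cite{PV22}, characterize the range of the extension, and give a negative answer to the general question under a standard assumption of complexity theory.

Section~\ref{sec:species} recalls the pattern Hopf algebra, and Section~\ref{sec:heaps} sorts the terms of Takeuchi's formula by heaps.
Section~\ref{sec:range} proves the formula and its converse, and Section~\ref{sec:special} spells out special cases.
Section~\ref{sec:hard} contains the negative results.

\subsection{Interlacing heaps and the main results}

Throughout, a \textbf{species} is a connected associative species with restrictions, see Section~\ref{sec:species}.
Its product is written $\ast$.

\begin{defin}[Pieces and heaps]
Let $y$ be an object on a set $I$.
A sequence $(A_1,\dots,A_n)$ of subsets of $I$ \textbf{splits} if the sets are pairwise disjoint and
\[ y|_{A_1\cup\dots\cup A_n}=y|_{A_1}\ast\dots\ast y|_{A_n}. \]
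We write $A\to B$ if $(A,B)$ splits.
If also $B\to A$, then $A$ and $B$ \textbf{commute}, and otherwise the arrow is \textbf{one-way}.

A \textbf{piece} of $y$ is a nonempty set $B\subseteq I$ such that $y|_B$ is $\ast$-indecomposable.
A \textbf{heap} of $y$ is a word $B_1\cdots B_n$ of pieces, taken up to exchanges of adjacent commuting pieces.
The pieces may overlap or be repeated.
The \textbf{support} of the heap is $B_1\cup\dots\cup B_n$, and its \textbf{type} is the product of the isomorphism classes of $y|_{B_1},\dots,y|_{B_n}$.
Its \textbf{poset} is the order on the $n$ letters generated by putting $i$ below $j$ whenever $i<j$ and $B_i,B_j$ do not commute.
\end{defin}

\begin{defin}[Interlacing, ascending and twisted heaps]
A cover $i\lessdot j$ in the poset of a heap $H$ is an \textbf{ascent} if $B_i\to B_j$, and a \textbf{descent} otherwise.
Let $\Gamma(H)$ be the Hasse diagram with ascents directed upwards and descents directed downwards.
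The heap is \textbf{interlacing} if it has no ascent, \textbf{ascending} if it has no descent, and \textbf{twisted} if $\Gamma(H)$ is a directed cycle.

A species is \textbf{flag} if every ascending heap of every object splits.
It is \textbf{untwisted} if no object has a twisted heap.
\end{defin}

Let $\il{y}{x}$ be the number of interlacing heaps of $y$ that have type $x$ and whose support is the whole ground set.
Let $\ell(x)$ be the number of indecomposable factors of $x$.
We say that $\R$ satisfies the \textbf{interlacing formula} if, for all $x$,
\begin{equation}\label{eq:main}
S(\pat_x)=(-1)^{\ell(x)}\sum_y\il{y}{x}\pat_y .
\end{equation}
The sum is over isomorphism classes, so this formula is cancellation-free and grouping-free.
Write $\R_N$ for the species of objects of $\R$ whose points are coloured with $N$ colours.

\begin{thm}[The interlacing formula and its range]\label{thm:main}
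For a species $\R$, consider the following statements.
\begin{enumerate}
\item[(a)] $\R$ is flag and untwisted.
\item[(b)] $\R_N$ satisfies the interlacing formula for every $N\geq1$.
\item[(c)] $\R$ satisfies the interlacing formula.
\item[(d)] $\R$ is flag.
\end{enumerate}
Then $\text{(a)}\Leftrightarrow\text{(b)}\Rightarrow\text{(c)}\Rightarrow\text{(d)}$.
All four statements are equivalent in each of these cases:
\begin{itemize}
\item $\R$ is \textbf{commutative};
\item $\R$ is \textbf{rigid}, that is, $a\ast b\neq b\ast a$ for all objects $a,b$ on disjoint nonempty sets;
\item $\R$ is \textbf{binary}, that is, an object is determined by its restrictions to the sets of size at most two.
\end{itemize}
\end{thm}

The ordered species of \cite{PV22} are rigid.
For permutations and packed words, \eqref{eq:main} is the formula of that paper.

\begin{smpl}[Graphs]
The pieces of a graph are its connected vertex sets, and every heap is interlacing.
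If $x=3K_1$ consists of three isolated vertices, then
\begin{align*}
-S(\pat_{3K_1})={}&\pat_{K_1}+2\pat_{2K_1}+6\pat_{K_2}\\
&+\pat_{3K_1}+2\pat_{K_2\sqcup K_1}+4\pat_{P_3}+6\pat_{K_3}.
\end{align*}
For instance, six words of length three use both letters $a$ and $b$.
They are six heaps if $ab$ is an edge, and they form two heaps if it is not.
\end{smpl}

Outside the range of Theorem~\ref{thm:main} one could still hope for a different formula.
Write $c(x,y)$ for the coefficient of $\pat_y$ in $S(\pat_x)$.
A cancellation-free formula expresses $|c(x,y)|$ as the number of certain structures, with a sign that may depend on $x$ and $y$ in any way.
We call the formula \textbf{verifiable} if these structures have polynomial size and their validity can be certified in polynomial time.
Formula \eqref{eq:main} is verifiable in all the examples of Section~\ref{sec:special}.
Given a verifiable formula, one structure certifies that $c(x,y)\neq0$, so this property is in $\mathsf{NP}$.

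\begin{thm}[Pattern algebras with no formula]\label{thm:hard}
Let $\R$ be the species of marked permutations, of ordered graphs, or of hypergraphs with edges of size two and three.
Deciding whether $c(x,y)=0$ is $\mathsf{C_=P}$-hard, even when $\ell(x)\leq5$.
If the antipode of $\A(\R)$ has a verifiable cancellation-free formula, and in particular if $|c|\in\#\mathsf P$, then $\mathsf{PH}=\Sigma_2^{\mathsf p}$.
\end{thm}

Ordered graphs are rigid and binary, and hypergraphs are commutative.
So none of these three properties is enough for a formula.
Some assumption from complexity theory is unavoidable here, because $c$ is computable in polynomial time if $\mathsf P=\mathsf{PP}$.
This way of excluding a combinatorial interpretation is the one used by Ikenmeyer, Pak and Panova \cite{IPP22} for the characters of the symmetric group.

\section{Species with restrictions and pattern algebras}\label{sec:species}

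\subsection{The pattern Hopf algebra}

A species $\R$ assigns to each finite set $I$ a finite set $\R[I]$ of objects, with functorial relabellings and restrictions.
It has an associative product $a\ast b\in\R[A\sqcup B]$, for $a\in\R[A]$ and $b\in\R[B]$, which is compatible with relabellings and satisfies
\[ (a\ast b)|_J=a|_{J\cap A}\ast b|_{J\cap B}. \]
The only object on the empty set is the unit.
An object on a nonempty set is \textbf{indecomposable} if it is not a product of two objects on nonempty sets.
The isomorphism classes $[y]$ form a monoid $\GG(\R)$, and we often identify an object with its class.
Whether $a\ast b=b\ast a$ holds as an equality of labelled objects depends only on $[a]$ and $[b]$.
When it holds, we say that the two classes \textbf{commute}.

We work over a field of characteristic zero.
Let $\pat_x(y)$ be the number of sets $J$ with $[y|_J]=x$.
By \cite{Pen22}, the functions $\pat_x$, for $x\in\GG(\R)$, are a basis of a connected filtered Hopf algebra $\A(\R)$, with the pointwise product and the coproduct
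\[ \Delta\pat_x=\sum_{x=uv}\pat_u\otimes\pat_v . \]

A \textbf{quasi-shuffle signature}, or \textbf{QSS}, of $y\in\R[I]$ from $u_1,\dots,u_k$ is a sequence $(J_1,\dots,J_k)$ with union $I$ and $[y|_{J_i}]=u_i$.
The number of these is the coefficient of $\pat_y$ in $\pat_{u_1}\cdots\pat_{u_k}$.
Takeuchi's formula $S=\sum_{k\geq0}(\iota\epsilon-\mathrm{id})^{\star k}$ therefore reads
\begin{equation}\label{eq:takeuchi}
c(x,y)=\sum_{(J_1,\dots,J_k)}(-1)^k ,
\end{equation}
where the $J_i$ are nonempty, their union is $I$, and $[y|_{J_1}]\cdots[y|_{J_k}]=x$.

The axioms give the following rules at once.
\begin{enumerate}
\item[(S1)] If $(A_1,\dots,A_n)$ splits and $A_i'\subseteq A_i$, then $(A_1',\dots,A_n')$ splits. In particular $A_i\to A_j$ for $i<j$, and a piece contained in $\bigcup A_i$ lies in a single $A_i$.
\item[(S2)] If some consecutive terms of a sequence split, replacing them by their union does not affect whether the whole sequence splits.
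\item[(S3)] In a binary species, $(A_1,\dots,A_n)$ splits if and only if $\{a\}\to\{b\}$ for all $a\in A_i$ and $b\in A_j$ with $i<j$.
\end{enumerate}

\subsection{Examples}

The species $\mathtt L$ of total orders has concatenation as its product.
An \textbf{ordered species} is one of the form $\mathtt L\times\R'$, with the componentwise product.
Examples are \textbf{permutations}, which are pairs of total orders, and \textbf{packed words}, which consist of a total order and a total preorder.

\textbf{Graphs} and \textbf{hypergraphs} are multiplied by disjoint union, and a restriction keeps the edges contained in the given set.
An \textbf{ordered graph} is a graph with a total order on its vertices.
There, $A\to B$ means that $A$ precedes $B$ and that no edge joins them.

A \textbf{marked permutation} on $I$ is a pair of total orders on $I\sqcup\{\odot\}$, see \cite{Pen22}.
Restrictions keep the mark $\odot$.
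The product is inflation: each order of $a\ast b$ is obtained from the corresponding order of $a$ by replacing the mark with the corresponding order of $b$.
We draw a marked permutation as a set of points in the plane, with the mark at the origin.
For disjoint sets $A$ and $B$,
\begin{equation}\label{eq:mper}
A\to B\iff\begin{array}{l}\text{no point of $A$ lies between the origin and}\\ \text{a point of $B$ in either coordinate.}\end{array}
\end{equation}
This species is not flag.
Indeed, $(-1,3)\to(1,2)\to(-2,1)$ are one-way arrows, and $(-1,3)\not\to(-2,1)$.

Finally, $\R_N[I]=\R[I]\times[N]^I$, where points keep their colours under restrictions and products.
A coloured object has the same pieces, split sequences and heaps as the underlying object.

\section{Computing the antipode with heaps}\label{sec:heaps}

\subsection{Sorting Takeuchi's formula}

Fix $y\in\R[I]$.
Its heaps form a partially commutative monoid under concatenation.
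We use two standard facts from the theory of Cartier--Foata and Viennot \cite{CF69,Vie86}.
First, the words of a heap $H$ are the readings of the linear extensions of its poset $P$.
Second, the factorizations $H=H_1\cdots H_k$ correspond bijectively to the chains of order ideals $\emptyset=D_0\subseteq\dots\subseteq D_k=P$, where $H_s$ has poset $D_s\setminus D_{s-1}$.
These differences are convex, so $\Gamma(H_s)$ is an induced subgraph of $\Gamma(H)$.

Incomparable letters commute, and the two letters of a cover do not.
In particular, every ascent is a one-way arrow.
By (S2), if one word of a heap splits then all of them do.
By (S1), a split heap is ascending.

The next lemma is a form of the factorization theorem of \cite{Pen22}, see also \cite[Theorem 2.2.4]{Foi26}.

\begin{lm}\label{lm:unique}
For each $J\subseteq I$ there is exactly one split heap $H_J$ with support $J$.
Two factorizations of an element of $\GG(\R)$ into indecomposable classes differ by exchanges of adjacent commuting classes.
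\end{lm}

\begin{proof}
Factoring $y|_J$ into indecomposables gives a split word.
Take two split words with support $J$.
By (S1), each piece of either word lies in a piece of the other, so they have the same pieces.
Again by (S1), two pieces that appear in opposite orders commute.
Sorting one word into the other by adjacent transpositions exchanges only such pairs, so the words give the same heap.
The second claim is the first one applied to a representative of the class.
\end{proof}

Thus $\ell(x)$ is well defined, and every heap of type $x$ has $\ell(x)$ letters.
For a heap $H$ with $n$ letters, set
\[
w(H)=\sum_{\substack{H=H_1\cdots H_k\\ H_s\text{ split}}}(-1)^k,\qquad
v(H)=\sum_{\substack{H=H_1\cdots H_k\\ H_s\text{ ascending}}}(-1)^k,
\]
where all factors are nonempty.
Let $e(H)=(-1)^n$ if $H$ is interlacing, and $e(H)=0$ otherwise.

\begin{prop}\label{prop:heaps}
In every species, $c(x,y)=\sum_H w(H)$, where $H$ runs over the heaps of $y$ with type $x$ and support $I$.
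Hence, with the same range of summation,
\begin{equation}\label{eq:defect}
c(x,y)-(-1)^{\ell(x)}\il{y}{x}=\sum_H\bigl(w(H)-e(H)\bigr).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lm:unique}, the map $(J_1,\dots,J_k)\mapsto(H_{J_1},\dots,H_{J_k})$ is a bijection from sequences of nonempty sets to sequences of nonempty split heaps.
The product $H_{J_1}\cdots H_{J_k}$ has support $\bigcup J_s$ and type $[y|_{J_1}]\cdots[y|_{J_k}]$.
Now group the terms of \eqref{eq:takeuchi} by this product.
\end{proof}

\subsection{A sign-reversing involution}

The following lemma comes from Stanley's theory of $(P,\omega)$-partitions \cite{Sta72}.
Hasse diagrams with two kinds of edges that do not arise from a labelling $\omega$ were studied by McNamara \cite{McN06}.
For heaps without ascents, the lemma is the inversion formula of \cite{CF69}.
For chains, it is that of Fr\"oberg \cite{Fro75} and of Carlitz, Scoville and Vaughan \cite{CSV76}.

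\begin{lm}\label{lm:acyclic}
If $\Gamma(H)$ has no directed cycle, then $v(H)=e(H)$.
\end{lm}

\begin{proof}
The empty heap is trivial, so let $H$ have $n\geq1$ letters.
Choose a bijection $\omega\colon P\to[n]$ that increases along the arcs of $\Gamma(H)$.
A cover $i\lessdot j$ is an ascent exactly when $\omega(i)<\omega(j)$.
So a convex subset of $P$ is ascending exactly when listing it by increasing $\omega$ gives one of its linear extensions.

List each factor in this way.
The factorizations counted by $v(H)$ then correspond to the pairs formed by a linear extension $i_1,\dots,i_n$ of $P$ and a set of cuts $T\subseteq[n-1]$ that contains every $t$ with $\omega(i_t)>\omega(i_{t+1})$.
The sign of such a pair is $(-1)^{|T|+1}$.

Take the least $t$ with $\omega(i_t)<\omega(i_{t+1})$, and add it to $T$ or remove it from $T$.
This is a sign-reversing involution.
It is undefined only for the listing by decreasing $\omega$, where $T=[n-1]$ and the sign is $(-1)^n$.
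That listing is a linear extension exactly when $H$ has no ascent.
\end{proof}

\subsection{Twisted heaps}

Let $H$ be twisted, with $p$ ascents and $q$ descents.
Then $H$ has $p+q$ letters.
We have $p,q\geq2$, because an edge that is the only one going up, or the only one going down, along a cycle is not a cover.
Each letter has one outgoing arc and one incoming arc, which means the following.
\begin{enumerate}
\item[(T)] Each letter is the lower end of exactly one ascent or the upper end of exactly one descent, and not both. Likewise, it is the upper end of exactly one ascent or the lower end of exactly one descent, and not both.
\end{enumerate}
In particular, a saturated chain of $H$ consists only of ascents or only of descents.

\begin{lm}\label{lm:subword}
If $\Gamma(H)$ has a directed cycle, then some subword of a word of $H$ gives a twisted heap.
\end{lm}

\begin{proof}
Take a shortest subword whose heap $H'$ has a directed cycle, and let $Z$ be any directed cycle of $\Gamma(H')$.
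Deleting letters creates no order relation, and it keeps the relation between two remaining letters that do not commute.
So after deleting the letters outside $Z$, the edges of $Z$ are still covers, of the same kind.
By minimality, $Z$ passes through every letter.
Any further edge would be a chord of $Z$, and in either direction it would close a directed cycle that misses a letter.
Hence $\Gamma(H')=Z$.
\end{proof}

\begin{lm}\label{lm:twisted}
If $H$ is twisted and has $q$ descents, then $v(H)=(-1)^{q-1}$ and $e(H)=0$.
\end{lm}

\begin{proof}
Since $H$ has an ascent, $e(H)=0$.
Sorting the factorizations by their first factor gives $v(H)=-\sum_Dv(P\setminus D)$, where $D$ runs over the nonempty ascending ideals of $P$.
A proper induced subgraph of a cycle is acyclic, so $v(P\setminus D)=e(P\setminus D)$ by Lemma~\ref{lm:acyclic}.

An ideal $D$ therefore contributes exactly when it contains the lower end of every ascent and the upper end of no descent.
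By (T), the only candidate is the set of lower ends of ascents.
This set is an ideal, because a cover just below an ascent is again an ascent.
Its complement has $q$ letters, so $v(H)=-(-1)^q$.
\end{proof}

\section{The interlacing formula for pattern algebras}\label{sec:range}

This section proves Theorem~\ref{thm:main}.

\subsection{Flag and untwisted species}

\begin{prop}\label{prop:formula}
A flag and untwisted species satisfies the interlacing formula.
\end{prop}

\begin{proof}
Since the species is flag, split heaps and ascending heaps are the same, so $w=v$.
Since it is untwisted, Lemmas~\ref{lm:subword} and~\ref{lm:acyclic} give $v=e$.
The right-hand side of \eqref{eq:defect} vanishes.
\end{proof}

\subsection{The converse}

A single heap with $w(H)\neq e(H)$ does not yet contradict the formula, since other heaps of the same type might compensate for it in \eqref{eq:defect}.
The next two proofs exclude this.

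\begin{prop}\label{prop:flag}
A species that satisfies the interlacing formula is flag.
\end{prop}

\begin{proof}
\textbf{Step 1: ascending chains split.}
Suppose that some ascending heap whose poset is a chain does not split.
Take a shortest one, $B_1\cdots B_n$, and restrict its object $y$ to its support.
Let $x$ be its type.
The arrows $B_i\to B_{i+1}$ are one-way, so the classes of consecutive pieces do not commute.
By Lemma~\ref{lm:unique}, $x$ has only one factorization into indecomposable classes.
It follows that every heap $H$ of type $x$ is a chain, and $v(H)=e(H)$ by Lemma~\ref{lm:acyclic}.

By minimality, a proper factor of such an $H$ splits if and only if it is ascending.
So $w(H)$ and $v(H)$ can differ only in the term $k=1$.
Thus $w(H)-e(H)$ equals $1$ if $H$ is ascending and does not split, and equals $0$ otherwise.
The right-hand side of \eqref{eq:defect} is positive, a contradiction.

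We deduce that
\begin{equation}\label{eq:pairwise}
B_i\to B_j\quad\text{for all $i<j$, in every word $B_1\cdots B_n$ of an ascending heap.}
\end{equation}
Indeed, incomparable letters commute.
Comparable letters are joined by a saturated chain, whose pieces form an ascending chain and therefore split.

\smallskip
\textbf{Step 2: all ascending heaps split.}
Suppose not, and choose $y\in\R[I]$ with $|I|$ minimal that has an ascending heap $H=B_1\cdots B_n$ which does not split.
By minimality and \eqref{eq:pairwise}, the sets $B_i$ partition $I$ and $n\geq3$.
Put
\[ z=y|_{B_1}\ast\dots\ast y|_{B_n}\in\R[I],\qquad x=[z]. \]

We claim that $y|_J=z|_J$ for every $J\subsetneq I$.
Concatenate split words for $B_1\cap J,\dots,B_n\cap J$.
By \eqref{eq:pairwise} and (S1), each piece of the resulting word has an arrow to every later piece.
So its heap is ascending, and it splits by the minimality of $I$.
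By (S2), the sequence $(B_1\cap J,\dots,B_n\cap J)$ splits in $y$, which is the claim.

A heap of type $x$ and support $I$ consists of $n\geq3$ pieces that partition $I$.
Its pieces and the arrows between them depend only on restrictions to proper subsets of $I$.
Hence $\il{y}{x}=\il{z}{x}$, and the interlacing formula gives $c(x,y)=c(x,z)$.

In \eqref{eq:takeuchi}, the sets $J_s$ also partition $I$, so the terms with $k\geq2$ are the same for $y$ and for $z$.
The term with $k=1$ is present for $z$.
It must then be present for $y$, that is, $[y]=x$.

So $y$ has a split word $C_1\cdots C_n$ with support $I$.
Each $C_j$ is a piece of $z$ as well, so it lies in some $B_i$.
As both partitions have $n$ blocks, the $C_j$ are a rearrangement of the $B_i$.
By \eqref{eq:pairwise} and (S1), two pieces that appear in opposite orders commute in $y$.
Thus $C_1\cdots C_n$ is a word of $H$, and $H$ splits, a contradiction.
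\end{proof}

\begin{prop}\label{prop:untwisted}
If $\R_N$ satisfies the interlacing formula for every $N$, then $\R$ is untwisted.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:flag}, $\R$ is flag, so $w=v$.
Suppose that $H$ is a shortest twisted heap.
Restrict its object to the support of $H$, and give all points different colours.
Call the coloured object $y$, and let $x$ be the coloured type of $H$.

By Lemma~\ref{lm:subword} and minimality, a heap $H'$ of type $x$ is either twisted or has $\Gamma(H')$ acyclic.
By Lemmas~\ref{lm:acyclic} and~\ref{lm:twisted}, the right-hand side of \eqref{eq:defect} is the sum of $(-1)^{q(H')-1}$ over the twisted heaps $H'$ of type $x$.
We show that these all have the same number of ascents, and hence of descents.
The sum is then nonzero, which is the desired contradiction.

Let $H'$ be one of them.
Distinct pieces of $y$ have distinct classes.
By Lemma~\ref{lm:unique}, $H$ and $H'$ have the same pieces with the same multiplicities.
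Identify the $r$-th occurrence of each piece in $H$ with its $r$-th occurrence in $H'$, and write $<$ and $<'$ for the two orders.
If $B\to C$ is one-way, then the classes of $B$ and $C$ do not commute, so the occurrences of $B$ and $C$ come in the same relative order in both heaps.
Therefore
\begin{equation}\label{eq:kept}
i<'j\quad\text{whenever a nonempty chain of ascents of $H$ leads from $i$ to $j$.}
\end{equation}

Let $i\lessdot j$ be an ascent of $H$, and let $i=z_0,z_1,\dots,z_s=j$ be a saturated chain of $H'$.
Consecutive letters $z_t,z_{t+1}$ do not commute, so they are comparable in $H$.
We claim that $z_t\geq i$ for every $t$.

Otherwise, there is $t<s$ with $z_t\geq i$ and $z_{t+1}\not\geq i$, and then $z_{t+1}<z_t$.
By \eqref{eq:kept}, a saturated chain of $H$ from $z_{t+1}$ up to $z_t$ consists of descents.
A saturated chain of $H$ from $i$ up to $z_t$, possibly of length zero, also consists of descents.
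Indeed, a nonempty chain of ascents would start with $i\lessdot j$ and give $j\leq'z_t$.
By (T), there is only one way to go down from $z_t$ along descents, so one of these two chains contains the other.
Since $z_{t+1}\not\geq i$, the first chain passes through $i$ and continues below it.
Then $i$ is the upper end of a descent and the lower end of an ascent, against (T).
This proves the claim.

The same argument with both orders reversed gives $z_t\leq j$ for every $t$.
As $i\lessdot j$, we get $s=1$.
So every ascent of $H$ is an ascent of $H'$.
Exchanging the roles of $H$ and $H'$ gives the reverse inclusion.
\end{proof}

\subsection{When twisted heaps cannot occur}

\begin{prop}\label{prop:three}
Commutative species, rigid species and binary flag species are untwisted.
\end{prop}

\begin{proof}
A commutative species has no one-way arrows, and hence no ascents.
In a rigid species no two pieces commute, so every heap is a chain.

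Let $\R$ be binary and flag, and suppose that $H$ is a shortest twisted heap, with $p$ ascents and $q$ descents.
Assume first that $B_j\to B_i$ for every descent $i\lessdot j$.
Then every arc of $\Gamma(H)$ is a one-way arrow.
Reading the pieces around the cycle, and repeating the first one at the end, gives an ascending chain.
It has a repeated piece, so it does not split, a contradiction.

Hence some descent $i\lessdot j$ has no arrow in either direction.
Then $B=B_i\cup B_j$ is a piece, since by (S1) a nontrivial splitting of $B$ would give an arrow between $B_i$ and $B_j$.
Take a word of $H$ in which $i$ and $j$ are adjacent, and replace these two letters by $B$.
Call the new heap $H'$.
By (S3), a piece commutes with $B$ exactly when it commutes with $B_i$ and with $B_j$.
So the order of $H'$ is generated by the cycle obtained from the Hasse diagram of $H$ by contracting the edge $ij$.

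An edge of the contracted cycle carries an arrow from its lower piece to its upper piece exactly when it did so in $H$.
For descents this follows from (S1).
By (T), an ascent that meets $\{i,j\}$ has the form $i\lessdot a$ or $a\lessdot j$.
In the first case $a$ and $j$ are incomparable, so they commute, and (S3) gives $B\to B_a$.
The second case is symmetric.

Along the contracted cycle, $p\geq2$ edges go up and $q-1\geq1$ edges go down.
An edge is a cover unless it is the only one in its direction.
If $q\geq3$, then $H'$ is a shorter twisted heap.
If $q=2$, then $H'$ is an ascending chain whose first piece has no arrow to its last piece, so it does not split.
Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Colours do not change heaps, so (a) passes from $\R$ to $\R_N$, and Proposition~\ref{prop:formula} gives (b).
Statement (c) is the case $N=1$ of (b), and it implies (d) by Proposition~\ref{prop:flag}.
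Together with Proposition~\ref{prop:untwisted}, this shows that (b) implies (a).
In the three special cases, (d) implies (a) by Proposition~\ref{prop:three}.
\end{proof}

\begin{smpl}[A flag species where the formula fails]
Consider hypergraphs with red and green vertices and a total order on each colour class.
The product is disjoint union, with both orders concatenated.
Let $y$ have red vertices $a<b$ and green vertices $c<d$, and let its edges be $ad$, $bc$ and all four triples.
Let $\R$ consist of the products of copies of restrictions of $y$.

The only arrows between pieces of $y$ are the one-way arrows $a\to b$ and $c\to d$, and those of the commuting pairs $a,c$ and $b,d$.
So an ascending heap of $y$ has at most two letters, and it splits.
In a product $y_1\ast y_2$, every piece lies in one factor and no ascent leads from $y_2$ to $y_1$.
An ascending heap of $y_1\ast y_2$ is therefore an ascending heap of $y_1$ followed by one of $y_2$.
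Hence $\R$ is flag.

The heap $acbd$ is twisted.
Every twisted heap with four letters has $q=2$, so for the type of $acbd$ the right-hand side of \eqref{eq:defect} is negative.
Thus (d) does not imply (c).
\end{smpl}

We do not know whether (c) implies (a) for species that are neither commutative, nor rigid, nor binary.

\section{The interlacing formula in special cases}\label{sec:special}

\subsection{Rigid and ordered species}

\begin{cor}\label{cor:rigid}
Let $\R$ be rigid, and let $x=x_1\cdots x_n$ be a factorization into indecomposables.
Then $\il{y}{x}$ is the number of QSS $(I_1,\dots,I_n)$ of $y$ from $x_1,\dots,x_n$ such that $I_i\not\to I_{i+1}$ for every $i$.
The interlacing formula holds if and only if, for all nonempty subsets $A,B,C$ of any object,
\begin{equation}\label{eq:trans}
A\to B\ \text{ and }\ B\to C\quad\Longrightarrow\quad A\cup B\to C .
\end{equation}
If $\R$ is also binary, this says that $\to$ is transitive on points.
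\end{cor}

\begin{proof}
Heaps are words and the factorization of $x$ is unique, which gives the first claim.
If $A\to B\to C$, then concatenating split words for $A$, $B$ and $C$ gives an ascending heap.
So a flag species satisfies \eqref{eq:trans}.
Conversely, assume \eqref{eq:trans} and let $B_1\to\dots\to B_n$ with $n\geq3$.
By induction, $(B_1,\dots,B_{n-1})$ splits.
Applying \eqref{eq:trans} to $B_1\cup\dots\cup B_{n-2}$, $B_{n-1}$ and $B_n$ shows that $(B_1,\dots,B_n)$ splits.
Now use Theorem~\ref{thm:main}, and (S3) for the last claim.
\end{proof}

The following species are rigid and binary, and $\to$ is transitive on their points.
So they all satisfy the interlacing formula.
The first two lines are the cases proved in \cite{PV22}.

\begin{center}
\begin{tabular}{l|l}
species & meaning of $a\to b$\\ \hline
permutations & $a$ is smaller in position and in value\\
packed words & $a$ is strictly smaller in position and in value\\
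$d$-tuples of total orders & $a$ is smaller in all $d$ orders\\
set compositions & the block of $a$ precedes that of $b$\\
posets, with the ordinal sum & $a<b$\\
Dyck paths, restricted by tunnels & the tunnel $a$ ends before the tunnel $b$ starts\\
labelled Dyck paths & the same, and $a$ has the smaller label
\end{tabular}
\end{center}

\begin{rem}
A tunnel is an up step together with its matching down step, and a labelled Dyck path has a total order on its tunnels.
In \cite{PV22}, parking functions are modelled by the labellings that increase along each run of up steps, and labels are re-sorted after a restriction.
We allow all labellings and do not re-sort, because re-sorted restrictions do not compose.
For example, take $UUDUDUDD$ with labels $2,3,1,4$.
With re-sorting, deleting $3$ and then $2$ gives $UUDD$, while deleting both at once gives $UDUD$.
\end{rem}

\subsection{Commutative species}

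Given a QSS $\vec I=(I_1,\dots,I_n)$, join $i\neq j$ by an edge when $I_i$ and $I_j$ do not commute.
Let $a(\vec I)$ be the number of acyclic orientations of this graph.

\begin{cor}
A commutative species satisfies the interlacing formula if and only if every family of pairwise commuting pieces splits.
In that case, let $x=x_1\cdots x_n$ be a factorization into indecomposables, in which the distinct factors have multiplicities $m_1,\dots,m_r$.
Then
\[
S(\pat_x)=\frac{(-1)^n}{m_1!\cdots m_r!}\sum_y\Bigl(\sum_{\vec I}a(\vec I)\Bigr)\pat_y ,
\]
where $\vec I$ runs over the QSS of $y$ from $x_1,\dots,x_n$.
\end{cor}

\begin{proof}
There are no ascents.
So every heap is interlacing, and the ascending heaps are the families of pairwise commuting pieces.
The first claim follows from Theorem~\ref{thm:main}.
A QSS with an acyclic orientation amounts to a heap of type $x$ and full support, with a numbering of its letters such that letter $i$ has class $x_i$.
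There are $m_1!\cdots m_r!$ such numberings.
They give distinct oriented QSS, because letters with equal pieces are comparable.
\end{proof}

By (S3), this applies to every binary commutative species.
Examples are graphs, directed graphs, posets and set partitions, all with disjoint union.
For graphs, the terms in which $y$ and $x$ have the same size are dual to the formula of \cite{HM12}.

\section{Pattern algebras with no cancellation-free formula}\label{sec:hard}

Let $G_1$ and $G_2$ be graphs with at least $k\geq3$ vertices each, and let $\kappa(G)$ be the number of $k$-cliques of a graph $G$.
For each species in Theorem~\ref{thm:hard}, we construct in polynomial time objects $x$ and $y$ with $\ell(x)\leq5$ and
\begin{equation}\label{eq:diff}
c(x,y)=\lambda\bigl(\kappa(G_2)-\kappa(G_1)\bigr),
\end{equation}
where $\lambda=1$ for the first two species and $\lambda=6$ for hypergraphs.

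\begin{lm}\label{lm:four}
Let $y\in\R[I]$ and $x_1,x_2,x_3$ be indecomposable, and suppose that no two consecutive factors of $x=y\,x_1x_2x_3$ commute.
Then
\[
c(x,y)=\sum_{A,B,C}\Bigl(1-\one[A\to B]-\one[B\to C]+\one[(A,B,C)\text{ splits}]\Bigr),
\]
where $A,B,C$ run over the occurrences of $x_1,x_2,x_3$ in $y$, respectively.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:unique}, the heaps of type $x$ are the chains $IABC$, and they all have support $I$.
In a factorization into split heaps, $I$ is a factor by itself.
The four ways of cutting $ABC$ give the four terms, and we conclude by Proposition~\ref{prop:heaps}.
\end{proof}

Suppose that $A\not\to C$.
Then $B$ contributes $-1$ if both $A\to B$ and $B\to C$ hold, and $+1$ if neither holds.
We will make $A$ and $C$ unique, and put the cliques of $G_1$ in the first situation and those of $G_2$ in the second.

\subsection{Marked permutations}

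Our encoding of graphs adapts the reduction of Bruner and Lackner \cite[Theorem 5.3]{BL13}.
Let $G$ be a graph on $[N]$, with $N\geq1$.
List in lexicographic order the pairs $(v,v)$ for $v\in[N]$ together with the edges $(u,v)$ with $u<v$.
Let $M$ be the length of the list.
Put $b_v=(v-N-1)(M+2)$, and call the interval $[b_v,b_v+M+1]$ the \textbf{band} of $v$.
The bands are disjoint, consist of negative numbers, and increase with $v$.

The $t$-th pair of the list gives a \textbf{block} of four points, with abscissae $4t-3,\dots,4t$ and with heights
\[
\begin{array}{lllll}
2t, & b_v+M+1, & b_v, & 2t-1 & \quad\text{for a vertex $(v,v)$,}\\
2t, & b_u+t, & b_v+t, & 2t-1 & \quad\text{for an edge $(u,v)$.}
\end{array}
\]
With the mark at the origin, these points form a marked permutation $E(G)$.

\begin{lm}\label{lm:encode}
The marked permutation $E(G)$ is indecomposable.
The occurrences of $E(K_k)$ in $E(G)$ correspond bijectively to the $k$-cliques of $G$, each occurrence being the union of the blocks of the vertices and edges of a clique.
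\end{lm}

\begin{proof}
Suppose that $(A,B)$ splits the ground set, with $B$ nonempty.
By \eqref{eq:mper}, $B$ and the mark form an interval in both coordinates.
So $B$ contains the first point, which has height $2$, and hence the fourth point, which has height $1$.
It then contains the third point, which is the lowest one, and so all points of negative height.
It therefore contains the first point of the last block, which is the highest one.
Thus $A$ is empty.

The relative order of the heights depends only on the order of the vertices and of the blocks.
So the blocks of a $k$-clique form a copy of $E(K_k)$.

Conversely, an embedding of $E(K_k)$ in $E(G)$ preserves the signs of the heights.
Among the points of positive height, the only decreasing pairs are formed by the two outer points of a block.
So outer points of a block go to outer points of a block, and the two inner points go to its inner points.
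The inner points decrease for a vertex and increase for an edge.
Hence the block of a vertex $i$ goes to the block of a vertex $\varphi(i)$, and edge blocks go to edge blocks.
The inner points of a vertex block are the two ends of its band.
So the inner points of the edge $(i,j)$ go to the bands of $\varphi(i)$ and $\varphi(j)$, and their block is that of an edge $(\varphi(i),\varphi(j))$.
The image of $\varphi$ is thus a clique, and the occurrence is the union of its blocks.
\end{proof}

Now let $G=G_1\sqcup G_2$, with the $N_1$ vertices of $G_1$ numbered first.
The blocks of $G_1$ come first in the list, and we let $M_1$ be their number.
Let $y$ be $E(G)$ together with the two points
\[
\alpha=\bigl(-1,\;2M_1+\tfrac12\bigr),\qquad\gamma=\bigl(-2,\;b_{N_1+1}-\tfrac12\bigr).
\]

The object $y$ is indecomposable.
Indeed, if $(A,B)$ splits its ground set and $B$ is nonempty, then $B$ contains $\alpha$ or the first point of $E(G)$.
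If it contains $\alpha$, it also contains that first point, by heights.
By Lemma~\ref{lm:encode} and (S1), it contains all of $E(G)$.
It then contains $\alpha$ and $\gamma$, again by heights.

Put $x_1=y|_{\{\alpha\}}$, $x_2=E(K_k)$, $x_3=y|_{\{\gamma\}}$ and $x=y\,x_1x_2x_3$.
Two marked permutations do not commute if both have a point above the mark, or if both have a point below it.
So Lemma~\ref{lm:four} applies.

The only points to the left of the mark are $\alpha$, which is above it, and $\gamma$, which is below it.
Hence $A=\{\alpha\}$ and $C=\{\gamma\}$, and $B$ corresponds to a $k$-clique of $G_1$ or of $G_2$.
The abscissa of $\alpha$ lies between that of $\gamma$ and $0$, so $A\not\to C$.
We now apply \eqref{eq:mper} to $B$.
\begin{itemize}
\item For a clique of $G_1$, the positive heights in $B$ are below $\alpha$ and the negative ones are below $\gamma$. So $A\to B\to C$, and the contribution is $-1$.
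\item For a clique of $G_2$, the positive heights in $B$ are above $\alpha$ and the negative ones are above $\gamma$. So neither arrow holds, and the contribution is $+1$.
\end{itemize}
This proves \eqref{eq:diff} for marked permutations.

\subsection{Ordered graphs}

For a graph $G$ on $[N]$, let $D(G)$ be its incidence graph, ordered with the vertices first and the edges afterwards, lexicographically.
In an embedding of $D(K_k)$ in $D(G)$, nodes with a later neighbour go to vertices, and nodes with an earlier neighbour go to edges.
So the occurrences of $D(K_k)$ correspond bijectively to the $k$-cliques of $G$.

Choose $m\geq5$ larger than the sizes of $D(G_1)$, $D(G_2)$ and $D(K_k)$.
Let $X$ and $Z$ be cycles of lengths $m$ and $m+1$, ordered in any way.
Form $y$ by placing
\[ X,\quad D(G_1),\quad Z,\quad D(G_2) \]
in this order, and adding all edges between any two of the parts $X$, $Z$ and $D(G_2)$.
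The first and last vertices of $y$ are adjacent, so $y$ is indecomposable.

The graphs $X$, $D(K_k)$ and $Z$ are connected and have connected complements.
So they are indecomposable, and each of their occurrences lies in one of the four parts.
By their sizes, and because proper subgraphs of a cycle are forests, $X$ and $Z$ occur once each, and $D(K_k)$ occurs only in $D(G_1)$ and $D(G_2)$.

We have $X\not\to Z$.
An occurrence $B$ in $D(G_1)$ satisfies $X\to B\to Z$, and an occurrence in $D(G_2)$ satisfies neither arrow.
The species is rigid, so Lemma~\ref{lm:four} gives \eqref{eq:diff} for $x=y\cdot X\cdot D(K_k)\cdot Z$.

\subsection{Hypergraphs}

Let $X_1,X_2,X_3$ be cycles of three consecutive lengths, all larger than the sizes of $G_1$ and $G_2$.
Start from the disjoint union of these five graphs.
For each of the triples of parts
\[ \{X_1,X_2,X_3\},\qquad\{X_1,X_2,G_1\},\qquad\{X_i,X_j,G_2\}\quad(1\leq i<j\leq3), \]
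add all edges of size three that have one point in each of the three parts.
The resulting hypergraph $y$, on a set $I$, is connected.
Put $x=y\cdot X_1\cdot X_2\cdot X_3\cdot K_k$.

The five factors are pairwise non-isomorphic.
An occurrence of $X_i$ or of $K_k$ is connected by edges of size two, so it lies in one part.
Hence each $X_i$ occurs once, and the occurrences of $K_k$ are the $k$-cliques $B$ of $G_1$ and $G_2$.
A term of \eqref{eq:takeuchi} thus consists of a clique $B$ and an ordered set partition of $\{I,X_1,X_2,X_3,B\}$ whose blocks split.

The set $I$ must form a block by itself.
Any one or two of the other four sets split, and all four together do not.
The number $s$ of triples that split is $2$ if $B$ lies in $G_1$, and $0$ if $B$ lies in $G_2$.
So these four sets have one admissible partition with four blocks, six with three blocks, and $3+s$ with two blocks.
After adding $I$ and ordering the blocks, the contribution of $B$ is
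\[ -5!+6\cdot4!-(3+s)\cdot3!=6-6s . \]
This is $-6$ for a clique of $G_1$ and $+6$ for a clique of $G_2$, which proves \eqref{eq:diff}.

\subsection{The complexity of the coefficients}

Recall that a language is in $\mathsf{C_=P}$ if it has the form $\{u: f_1(u)=f_2(u)\}$ with $f_1,f_2\in\#\mathsf P$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix such a language and an input $u$.
The Cook--Levin reduction preserves the number of witnesses \cite[Chapter 17]{AB09}.
So we can build in polynomial time two 3-CNF formulas, in which every variable occurs, with $f_1(u)$ and $f_2(u)$ satisfying assignments.
By repeating clauses, we may assume that both have the same number $k\geq3$ of clauses.

Apply to each formula the usual reduction to cliques.
The vertices are the pairs formed by a clause and an assignment of its variables that satisfies it.
Two vertices are adjacent if they come from different clauses and their assignments agree on the common variables.
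The $k$-cliques correspond bijectively to the satisfying assignments.
We obtain graphs with $\kappa(G_i)=f_i(u)$.
By \eqref{eq:diff}, $u$ is in the language if and only if $c(x,y)=0$.
This proves $\mathsf{C_=P}$-hardness.

If there is a verifiable cancellation-free formula, then the property $c(x,y)\neq0$ is in $\mathsf{NP}$, so $\mathsf{C_=P}\subseteq\mathsf{coNP}$.
We conclude as in \cite{IPP22}.
Toda's theorem \cite{Tod91} states that $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$.
A nondeterministic machine can guess the answers of a $\#\mathsf P$ oracle and check them with a $\mathsf{C_=P}$ oracle.
Hence
\[ \mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}\subseteq\mathsf{NP}^{\mathsf{C_=P}}\subseteq\mathsf{NP}^{\mathsf{coNP}}=\Sigma_2^{\mathsf p}.\qedhere \]
\end{proof}

\end{document}
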